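\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\title[Extensivity of chaos for noisy CML]{Extensivity of chaos for coupled map lattices with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coupled map lattice; extensive chaos; Lyapunov exponents; space-time entropy; full-horseshoes}
\subjclass[2020]{37L60, 37H15, 37A35}

\begin{document}

\begin{abstract}
We study Ruelle's prediction that chaos in a large homogeneous system is extensive, for coupled map lattices with additive noise. The dimension is arbitrary, and neither weak coupling nor hyperbolicity is assumed. We prove that the space-time entropy of an ergodic stationary state, relative to the noise, is positive if and only if localized perturbations grow exponentially. In that case there are full-horseshoes of positive density in space-time. The growth rate is the upper edge of the Lyapunov spectrum on large tori, and under a mixing condition it is the limit of the top exponent. If this limit is positive, the entropy and the number of positive exponents are therefore proportional to the volume.
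\end{abstract}
\maketitle

\section{Introduction}

Simulations of spatially extended systems show a striking regularity. Once a large homogeneous system has one positive Lyapunov exponent, its entropy and its number of positive exponents are proportional to its volume. This is called \emph{extensive chaos}. The prediction goes back to Ruelle \cite{R82}, and Cross and Hohenberg \cite{CH} proposed it as the defining feature of spatiotemporal chaos. The standard testing ground is the class of coupled map lattices (CML) introduced by Kaneko \cite{Ka}. See \cite{Gr} for a survey and \cite{RP} for recent computations.

Rigorous results rest on hyperbolicity that is already present at each site. Bunimovich and Sinai \cite{BS} and Keller and Liverani \cite{KL} treat weakly coupled expanding maps. Blumenthal, Xue and Yang \cite{BXY} estimate all exponents of noisy coupled standard maps when the nonlinearity is large in terms of the number of sites, and they ask about the large volume limit. We know of no theorem that derives extensivity from chaos itself. The implication is not formal: the top exponent concerns a single direction, and perturbations created at different places may merge into that direction as they spread. For globally coupled maps, simulations do show a subextensive band of exponents above the bulk \cite{TC}.

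We prove the implication for noisy CML. We also describe the resulting chaos by full-horseshoes, a coin-tossing structure due to Huang and Lu \cite{HL}. Huang and Zhang \cite{HZ} obtained them, along sets of times, for finite-dimensional stochastic flows with a positive exponent. Here they occur along sets of positive density in space and time together.

Let $d\geq1$, and let $\Lambda$ be $\Z^d$ or $\Lambda_N=(\Z/N\Z)^d$. Fix a compact interval $I$ and two real kernels $a,c$ on $\Z^d$ supported in $\{|y|\leq r\}$, where $r\geq 1$ is an integer and $|\cdot|$ is the maximum norm. We consider
\begin{equation}\label{cml}
X_{t+1}=F(X_t)+\xi_{t+1},\qquad F(v)=a*v+c*f(v),\qquad X_t\in I^\Lambda,
\end{equation}
where $f$ acts site by site. The following is assumed throughout.
\begin{enumerate}
\item[(H1)] $f$ is smooth near $I$, and at each point of $I$ some derivative of order at least two is non-zero. Any non-affine analytic $f$ will do.
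\item[(H2)] The $\xi_t(x)$ are i.i.d.\ with a bounded density $p$ of compact support $\Xi$, and $F(v)(x)+\Xi\subset I$ for all $v\in I^\Lambda$.
\item[(H3)] The support of $g(t,x):=(a^{*(t-1)}*c)(x)$, $t\geq1$, generates the group $\Z^{1+d}$.
\end{enumerate}
Condition (H3) says that the lattice does not split into non-interacting parts. The basic example is Kaneko's lattice: $a=0$, $c$ is a probability kernel charging $0$ and its nearest neighbours, and $f(x)=1-bx^2$ with $0<b<2$. Any noise as in (H2) with $\Xi\subset[-s,s]$ and $b(1+s)^2\leq2$ is then allowed, with $I=[-1-s,1+s]$.

\begin{definition}
A \emph{stationary state} is the law $\mu$ of a field $X=(X_z)_{z\in\Z\times\Lambda}$ which is invariant under space-time translations and solves \eqref{cml}, with $\xi_{t+1}$ independent of $(X_s)_{s\leq t}$. It is \emph{ergodic} if it is ergodic for the group $\Z\times\Lambda$.
\end{definition}

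Stationary states exist by compactness. Put $u_z=f'(X_z)$. The tangent maps are
\[
M_tv=a*v+c*(u_tv),\qquad M_{s,t}=M_{t-1}\cdots M_s .
\]
We write $e_y$ for the unit vector at $y$. For a stationary state $\mu_N$ on $\Lambda_N$, let $\lambda_1(N)\geq\dots\geq\lambda_{N^d}(N)\geq-\infty$ be the Lyapunov exponents, averaged over $\mu_N$ if it is not ergodic. Thus
\[
\lambda_1(N)+\dots+\lambda_k(N)=\lim_{t\to\infty}t^{-1}\E\log\|\wedge^kM_{0,t}\|.
\]

For a finite partition $\cP$ of $I$ and $B\subset\Z\times\Lambda$, let $\cP_B$ be the list of the cells containing $X_z$, $z\in B$. The \emph{entropy per site relative to the noise} is
\[
h(\mu)=\sup_{\cP}h(\mu,\cP),\qquad h(\mu,\cP)=\lim_B |B|^{-1}H(\cP_B\mid\xi).
\]
Here $B$ runs through boxes whose sides tend to infinity, or through $\{1,\dots,n\}\times\Lambda_N$ on a torus. So $N^dh(\mu_N)$ is the usual entropy of the random dynamical system \eqref{cml} on $\Lambda_N$.

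Our first result concerns the infinite lattice.

\begin{thm}\label{A}
Let $\mu$ be an ergodic stationary state on $\Z^d$. Then $t^{-1}\log\|M_{0,t}e_0\|$ converges in probability to a finite constant $\alpha=\alpha(\mu)$, and
\[
h(\mu)>0\iff\alpha>0 .
\]
If $\alpha>0$, the lattice has space-time full-horseshoes. That is, there are disjoint closed intervals $U_1,U_2\subset I$ and $b>0$ such that, for almost every $\xi$, some set $J(\xi)\subset\Z^{1+d}$ satisfies:
\begin{enumerate}[(a)]
\item $\lim_{n\to\infty}(2n+1)^{-1-d}\,|J(\xi)\cap[-n,n]^{1+d}|=b$;
\item for every $s\in\{1,2\}^{J(\xi)}$, some solution $x\in I^{\Z^{1+d}}$ of \eqref{cml} with noise $\xi$ has $x_z\in U_{s(z)}$ for all $z\in J(\xi)$.
\end{enumerate}
\end{thm}

We write $\mu_N\to\mu$ if all finite-dimensional marginals converge weakly.

\begin{thm}\label{B}
Let $\mu_N$ be stationary states on $\Lambda_N$ with $\mu_N\to\mu$, where $\mu$ is ergodic, and let $\alpha=\alpha(\mu)$.
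\begin{enumerate}[(i)]
\item The proportion $N^{-d}\#\{i:\lambda_i(N)>\kappa\}$ has positive lower limit if $\kappa<\alpha$, and tends to zero if $\kappa>\alpha$.
\item One has $\limsup_Nh(\mu_N)\leq\max\{\alpha,0\}$. If $\alpha>0$, then $\liminf_Nh(\mu_N,\cP)>0$ for some partition $\cP$ independent of $N$.
\end{enumerate}
\end{thm}

\begin{definition}
The lattice is \emph{uniformly mixing} if there is $\rho(t)=o(t^{-d})$ with the following property. For every $N$, every $Q\subset\Lambda_N$ and any two initial configurations, the laws of $X_t|_Q$ differ by at most $|Q|\rho(t)$ in total variation.
\end{definition}

\begin{thm}\label{C}
If the lattice is uniformly mixing, the unique stationary states $\mu_N$ converge to an ergodic state $\mu$, and $\lambda_1(N)\to\alpha(\mu)$. Consequently, if $\limsup_N\lambda_1(N)>0$, the entropy and the number of positive exponents lie between two positive multiples of $N^d$ for all large $N$. Otherwise the entropy is $o(N^d)$.
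\end{thm}

\begin{rem}
The site-by-site maximal coupling \cite{Va} gives uniform mixing when $p$ has bounded variation and $\frac12\operatorname{Var}(p)\sum_y\operatorname{osc}_{x\in I}\big(a(y)x+c(y)f(x)\big)<1$. This places no restriction on the size of $f'$. Theorems \ref{A} and \ref{B} need no mixing, and there the noise may be arbitrarily small.
\end{rem}

\begin{rem}
Theorem \ref{A} fails without noise. In Kaneko's lattice, a spatially constant state that follows a chaotic orbit of $f$ has $\alpha>0$ and zero entropy per site.
\end{rem}

We do not determine the sign of $\alpha$ for a given lattice, and we do not treat continuous time.

The proof uses that tangent maps are affine in each $u_z$. We can therefore force a perturbation through a prescribed point of space-time at a bounded logarithmic cost. Sending many perturbations along parallel tubes, pinned at regular intervals, keeps them from merging. Section \ref{s2} contains the estimates for pinning, and Section \ref{s3} finds a direction in which the tubes grow at a rate close to $\alpha$. Section \ref{s4} applies this to the Lyapunov spectrum, and Section \ref{s5} applies it to the difference of two true solutions. Section \ref{s6} constructs the horseshoes and concludes.

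\section{Green functions and anti-concentration}\label{s2}

This section collects estimates that hold in every stationary state. Constants $C$ depend only on the model, and never on $N$. For $z=(t,x)$ put $\tau(z)=t$. The \emph{backward cone} of $z$ consists of the points $(s,y)$ with $s\leq t$ and $|x-y|\leq r(t-s)$. Fix $K\geq2$ such that $|f'|\leq K$ and $\|a\|_1+\|c\|_1(1+|f'|)\leq K$ on a neighbourhood of $I$.

\subsection{The Green function}
For $z=(s,y)$ and $z'=(t,x)$ with $s<t$, set
\[
G(z,z')=\big(M_{s+1,t}(c*e_y)\big)(x).
\]
Expanding the product on $\Z^d$ gives
\[
G(z,z')=\sum g(z_1-z_0)\,u_{z_1}\,g(z_2-z_1)\cdots u_{z_{k-1}}\,g(z_k-z_{k-1}),
\]
summed over all chains $z=z_0,z_1,\dots,z_k=z'$ with increasing times. This is the directed polymer picture of tangent dynamics \cite{PP}. Let $\cS$ be the semigroup generated by the support of $g$. Distinct chains give distinct monomials, so the following holds.
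\begin{enumerate}
\item[(G1)] $|G(z,z')|\leq K^{\tau(z'-z)}$, and $G(z,z')=0$ unless $z$ is in the backward cone of $z'$. It involves $u$ only at times strictly between $\tau(z)$ and $\tau(z')$.
\item[(G2)] $G(z,z+w)$ is a non-zero polynomial in $u$ exactly when $w\in\cS$. For such $w$ it is the same polynomial on $\Lambda_N$ if $N>2r\tau(w)$.
\item[(G3)] $G(z,z'')$ is affine in the variables $u_{z'}$ of any one intermediate time. The coefficient of $u_{z'}$ is $G(z,z')G(z',z'')$.
\end{enumerate}

\subsection{Three estimates}
The weights $u_z$ have signs, so cancellations must be controlled. We average over one variable at a time, as in the fractional moment method \cite{AM}. Put $q(x,v)=\int_0^1f'(x+sv)\,ds$, so that $f(x+v)-f(x)=q(x,v)v$.

\begin{lemma}\label{sub}
There are $\delta_0,\beta\in(0,1)$ such that, for all real $b_0,b_1$, all $|v|\leq\delta_0$ and all $y$ with $c(y)\neq0$,
\begin{gather*}
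\int_I|b_0+b_1q(x,v)|^{-\beta}dx\leq C\max\{|b_0|,|b_1|\}^{-\beta},\\
\int_I|b_0+a(y)x+c(y)f(x)|^{-\beta}dx\leq C .
\end{gather*}
\end{lemma}

\begin{proof}
By (H1), $I$ is a finite union of intervals on each of which some $|f^{(j)}|$, $j\geq2$, is bounded below. The same is then true of $|\partial_x^{j-1}q(x,v)|$ for small $v$. If $|\varphi^{(j)}|\geq\eta$ on an interval, the set where $|\varphi|\leq\varepsilon$ has measure at most $C_j(\varepsilon/\eta)^{1/j}$ \cite{CCW}. For small $\beta$ this gives the second estimate, and bounds the first integral by $C|b_1|^{-\beta}$. If $|b_0|\geq2K|b_1|$, the first integrand is at most $(|b_0|/2)^{-\beta}$.
\end{proof}

\begin{lemma}\label{dens}
Given all other coordinates of $X$, the variable $X_z$ has a density bounded by a random variable $\Theta_z$ with $\E\Theta_z\leq C$. The density and $\Theta_z$ depend only on the other coordinates within time $1$ and distance $2r$ of $z$.

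Moreover, let $\Pi$ be a finite set, any two points of which differ by at least $2$ in time or by more than $2r$ in space. Given the coordinates outside $\Pi$, the $X_z$, $z\in\Pi$, are independent and have these densities.
\end{lemma}

\begin{proof}
Condition on $X$ up to a time $s$ earlier than $\Pi$. Let $D\subset\{\tau>s\}$ be a finite set containing the part after time $s$ of the backward cone of each of its points. Then $X|_D$ has density $\prod_{(t,x)\in D}p\big(X_t(x)-F(X_{t-1})(x)\big)$.

The variable $X_z$ occurs only in the factor indexed by $z$ and in those indexed by its at most $R=(2r+1)^d$ successors, that is, the points one step later within distance $r$. These factors contain no other variable of $\Pi$. Let $D$ increase. By martingale convergence, the conditional law of $X|_\Pi$ is a product, and the density of $X_z$ is the product of these factors divided by its integral $n_z$ in $X_z$. Take $\Theta_z=(1+\|p\|_\infty)^{R+1}/n_z$.

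Now $n_z$ is the joint density of the successors, given all coordinates other than $X_z$ up to time $\tau(z)$, evaluated at their actual values. Hence $\E(1/n_z)\leq(1+|I|)^R$.
\end{proof}

The two lemmas give the basic pinning inequality. If $b_0,b_1$ are functions of the coordinates other than $X_z$, then
\begin{equation}\label{pin}
\PP\big(|b_0+b_1u_z|<e^{-s}|b_1|\big)\leq Ce^{-\beta s},\qquad s\geq0 .
\end{equation}

Next, let $(\cG_t)$ be a filtration to which $X$ is adapted, with $\xi_{t+1}$ independent of $\cG_t$. Let $q_z=q(X_z,v_z)$, where $|v_z|\leq\delta_0$ and $v_z$ is $\cG_{\tau(z)-1}$-measurable. The choice $v=0$ gives $q_z=u_z$.

\begin{lemma}\label{causal}
\begin{enumerate}[(i)]
\item Let $P$ be a polynomial in $m$ of the variables $q_z$, $\tau(z)\geq s$, affine in each, with $\cG_{s-1}$-measurable coefficients of largest modulus $\|P\|$. Then
$\E(|P|^{-\beta}\mid\cG_{s-1})\leq C^m\|P\|^{-\beta}$.
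\item For $w\in\cS$ there is $C_w\geq1$ with the following property, on $\Z^d$ and on $\Lambda_N$ with $N>2r\tau(w)$. Let $V_s$ be $\cG_{s-1}$-measurable and
\begin{equation}\label{lin}
V_{t+1}=a*V_t+c*(q_tV_t),\qquad t\geq s.
\end{equation}
If $z_1,\dots,z_k$ have time $s$ and mutual distances greater than $2r\tau(w)$, then
\[
\E\Big(\prod_i|V_{z_i+w}|^{-\beta}\Bigm|\cG_{s-1}\Big)\leq C_w^k\prod_i|V_{z_i}|^{-\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substitute the variables one at a time, in order of time. When $q_z$ is substituted, one coefficient of the new polynomial is $b_0+b_1q_z$, where $\max\{|b_0|,|b_1|\}$ is the norm of the previous polynomial. Given $\cG_{\tau(z)-1}$ and the coordinates already used, $X_z$ has density at most $\|p\|_\infty$. Apply Lemma \ref{sub} at each step.

(ii) Each $V_{z_i+w}$ is a polynomial of the kind in (i), in a number of variables bounded in terms of $w$. The coefficient of $q_{z_i}$ is $V_{z_i}$ times the polynomial $G(z_i,z_i+w)$. By (G2), the norm is at least $|V_{z_i}|$ times a positive number depending only on $w$. Different $i$ involve disjoint sets of variables, so the norm of the product is the product of the norms. Apply (i).
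\end{proof}

Since $V_t$ is $\cG_{t-1}$-measurable for all $t\geq s$, part (ii) can be iterated.

\section{Growth of localized perturbations}\label{s3}

Here $\mu$ is an ergodic stationary state on $\Z^d$. We show that the maximal growth rate is almost attained along a deterministic ray. The rates along rays are the velocity-dependent exponents of Deissler and Kaneko \cite{DK}, and the argument follows the usual pattern of subadditive shape theorems.

By (H3), choose $s_1,\dots,s_D\in\cS$ generating $\Z^{1+d}$, and put $\sigma=s_1+\dots+s_D$. Write $\ell(z,z')=\log|G(z,z')|$.

\begin{proposition}\label{shape}
For each $W\in\sigma+\cS$, the sequence $\ell(0,nW)/\tau(nW)$ converges in $L^1$ to a constant $\gamma(W)$. Let $\alpha=\sup_W\gamma(W)\in(-\infty,\log K]$. Then for all $R,\varepsilon>0$,
\begin{equation}\label{upper}
\lim_{t\to\infty}\PP\Big(\max_{|y|\leq Rt}\|M_{0,t}e_y\|_1>e^{(\alpha+\varepsilon)t}\Big)=0,
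\end{equation}
and $t^{-1}\log\|M_{0,t}e_0\|\to\alpha$ in probability.
\end{proposition}

\begin{proof}
\textbf{Step 1: limits along rays.}
By (G1), (G2) and Lemma \ref{causal}(i), $\ell(0,w)$ is integrable for $w\in\cS$. If $z'-z$ and $z''-z'$ lie in $\cS$, then (G3) and \eqref{pin} give
\begin{equation}\label{glue}
\ell(z,z'')\geq\ell(z,z')+\ell(z',z'')-\Delta,\qquad\Delta\geq0,\quad\PP(\Delta>s)\leq Ce^{-\beta s}.
\end{equation}
Thus $\ell_n=\ell(0,nW)$ is almost superadditive in the sense of \cite{De}, and we recall why it converges. By Fekete's lemma $\E\ell_n/n$ has a finite limit $\bar\ell$. Fix $m$ and iterate \eqref{glue}. This bounds $\ell_n$ below by a Birkhoff sum of $\lfloor n/m\rfloor$ translates of $\ell_m$, minus errors of total mean at most $Cn/m+o(n)$. Comparing expectations, $\ell_n/n$ is asymptotically within $|\bar\ell-\E\ell_m/m|+C/m$ of an $L^1$-convergent sequence. Letting $m\to\infty$, we see that $\ell_n/n$ has an $L^1$ limit $L$.

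Since $W-s_i\in\cS$, we may apply \eqref{glue} to the chain $0$, $s_i$, $s_i+nW$, $(n+1)W$. In the limit, $L$ is at least its translate by $s_i$. The two have the same mean, so they are equal. By ergodicity $L$ is constant.

\textbf{Step 2: an upper bound for $G$.}
We show that, with probability tending to one, $\ell(z,z')\leq(\alpha+\varepsilon)t$ for all $z=(0,y)$ and $z'=(t,x)$ with $|y|\leq Rt$. Only the $O(t^{2d})$ pairs with $z'-z\in\cS$ matter.

Fix an integer $C_0$ such that every $w\in\Z^{1+d}$ is an integer combination of the $s_i$ with coefficients of modulus at most $C_0|w|$. If $m>C_0|w|$, then $m\sigma+w$ is a non-empty sum of at most $2Dm$ of the $s_i$. Apply Lemma \ref{causal}(i) to the first summand, and Lemma \ref{causal}(ii) with $V=G(0,\cdot)$ to the others. We get $\E|G(0,m\sigma+w)|^{-\beta}\leq C^m$, and hence
\begin{equation}\label{bridge}
\PP\big(\ell(0,m\sigma+w)\leq-Cm\big)\leq e^{-m}\qquad\text{if }m>C_0|w|.
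\end{equation}

Let $\delta>0$ be small and rational. The vectors $w/\tau(w)$, $w\in\cS$, form a bounded set. So there are finitely many $w_j\in\cS$ such that the $w_j/\tau(w_j)$ are $\delta$-dense in it. Passing to multiples, we may assume that all $\tau(w_j)$ equal $\tau_0$, with $\delta\tau_0\in\Z$. Put
\[
W_j=w_j+6C_0\delta\tau_0\,\sigma,\qquad n=\lfloor t/\tau_0\rfloor,\qquad m=3C_0\delta\tau_0n .
\]
Choose also a $\delta t$-dense subset of $\{|y|\leq Rt\}$ whose size is bounded as $t\to\infty$.

Given $z,z'$, pick $y_*$ in this subset with $|y-y_*|\leq\delta t$, and pick $j$ with $|(z'-z)/t-w_j/\tau_0|\leq\delta$. Set $z_-=(0,y_*)-m\sigma$ and $z_+=z_-+nW_j$. Both $z-z_-$ and $z_+-z'$ have the form $m\sigma+w$ with $|w|\leq2\delta t+O(1)$, so \eqref{bridge} applies for large $t$. By \eqref{glue}, \eqref{bridge} and a union bound, with probability tending to one,
\[
\ell(z,z')\leq\ell(z_-,z_+)+Cm\qquad\text{for all pairs }z,z'.
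\]
There are boundedly many pairs $z_-,z_+$. By Step 1, with probability tending to one they all satisfy $\ell(z_-,z_+)\leq(\alpha+\delta)\tau(nW_j)$. Since $|\tau(nW_j)-t|\leq C\delta t$ for large $t$, we obtain $\ell(z,z')\leq(\alpha+C'\delta)t$ with $C'$ independent of $\delta$.

\textbf{Step 3: from $G$ to $M$.}
Fix $x$ and let $\varphi(y)=(M_{1,t}e_y)(x)$. Then $\psi(y)=G((0,y),(t,x))$ satisfies $|\hat\psi|=|\hat c|\,|\hat\varphi|$. Since $\varphi$ is supported within distance $rt$ of $x$, we have $|\hat\varphi|^2\leq(2rt+1)^d\|\varphi\|_2^2$. The non-zero trigonometric polynomial $\hat c$ has $|\hat c|\leq\eta$ only on a set of measure $O(\eta^\theta)$, for some $\theta>0$. Hence, for large $t$, at least half of $\int|\hat\varphi|^2$ comes from $\{|\hat c|\geq t^{-C}\}$, and $\|\varphi\|_2\leq2t^C\|\psi\|_2$. Step 2, with $R+2r$ in place of $R$, now gives \eqref{upper}.

For the lower bound, let $n=\lceil t/\tau(W)\rceil$. One coordinate of $M_{0,\tau(nW)}e_0$ equals $b_0+u_{(0,0)}G(0,nW)$, where $b_0$ does not involve $X_{(0,0)}$. Also $\|M_{0,\tau(nW)}e_0\|\leq K^{\tau(W)}\|M_{0,t}e_0\|$. By \eqref{pin} and Step 1, $t^{-1}\log\|M_{0,t}e_0\|\geq\gamma(W)-\varepsilon$ with probability tending to one.
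\end{proof}

\section{The edge of the Lyapunov spectrum}\label{s4}

We now compare $\alpha$ with the exponents on large tori, first with the bulk and then with the top exponent.

\subsection{A positive proportion of exponents}

\begin{proposition}\label{edge}
Theorem \ref{B}(i) holds.
\end{proposition}

\begin{proof}
\textbf{Step 1: $\kappa<\alpha$.}
Choose $W$ and $\kappa'$ with $\kappa<\kappa'<\gamma(W)$. Put $Z=nW$ and $T=\tau(Z)$. Take a set $J_0\subset\{0\}\times\Lambda_N$ of $k=\lfloor N/(2rT+1)\rfloor^d$ points at mutual distances greater than $2rT$. Let $J_j=J_0+jZ$, ordered like $J_0$, and set
\[
D_j=\det\big(G(z,z')\big)_{z\in J_0,\,z'\in J_j}.
\]
This is a minor of the map $v\mapsto M_{1,jT}(c*v)$, so $|D_j|\leq K^k\|\wedge^kM_{1,jT}\|$.

By (G3), the matrix defining $D_{j+1}$ is $A_0+A_1\operatorname{diag}(u_z:z\in J_j)A_2$. Here $A_1$ is the matrix of $G$ on $J_0\times J_j$, $A_2$ is that on $J_j\times J_{j+1}$, and none of $A_0,A_1,A_2$ involves $X|_{J_j}$. By (G1) and the spacing, $A_2$ is diagonal. Thus $D_{j+1}$ is affine in each $u_z$, $z\in J_j$, and the coefficient of their product is $D_j\prod_{z\in J_j}G(z,z+Z)$.

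Differentiate in these $k$ variables one after another. By \eqref{pin}, each differentiation raises the expected logarithm of the modulus by at most $C$. Therefore
\[
\E\log|D_{j+1}|\geq\E\log|D_j|+k\big(\E\,\ell(0,Z)-C\big).
\]
Since $\E\log|D_1|=k\,\E\,\ell(0,Z)$ is finite, it follows that
\begin{equation}\label{minor}
\frac{\lambda_1(N)+\dots+\lambda_k(N)}{k}\geq\frac{\E_{\mu_N}\ell(0,Z)-C}{T}.
\end{equation}
By Lemma \ref{causal}(i), $\ell(0,Z)$ is uniformly integrable under the $\mu_N$, so its mean tends to $\E_\mu\ell(0,Z)$. By Proposition \ref{shape}, we can fix $n$ so that the right side of \eqref{minor} exceeds $\kappa'$ for all large $N$. All exponents are at most $\log K$. So at least $k(\kappa'-\kappa)/(\log K-\kappa)$ of them exceed $\kappa$.

\textbf{Step 2: $\kappa>\alpha$.}
Subadditivity and Hadamard's inequality give, for every $t$,
\begin{align*}
\sum_i(\lambda_i(N)-\alpha)^+&\leq\frac1{2t}\E\log\det\big(\mathrm{Id}+e^{-2\alpha t}M_{0,t}^{\top}M_{0,t}\big)\\
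&\leq\frac{N^d}{2t}\E\log\big(1+e^{-2\alpha t}\|M_{0,t}e_0\|_2^2\big).
\end{align*}
Divide by $N^d$, let $N\to\infty$, and then let $t\to\infty$. By \eqref{upper} and $\|M_{0,t}\|\leq K^t$, the right side tends to zero.
\end{proof}

\subsection{The top exponent}

\begin{proposition}\label{top}
If the lattice is uniformly mixing, then $\mu_N$ converges to an ergodic stationary state $\mu$, and $\lambda_1(N)\to\alpha(\mu)$.
\end{proposition}

\begin{proof}
An event involving finitely many coordinates at non-negative times is determined by the later noise and by $X_0$ on a finite set $Q$. Its $\mu_N$-probability is therefore within $|Q|\rho(t)$ of its probability for the solution started at time $-t$ from a constant configuration. The latter probability does not depend on $N$ once $N$ is large. Hence the finite-dimensional marginals of $\mu_N$ converge in total variation, and the limit $\mu$ is a stationary state. The approximating solution has finite range of dependence in space. So $\mu$ is mixing under spatial translations, and in particular ergodic.

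Proposition \ref{edge} gives $\liminf\lambda_1(N)\geq\alpha$. For the converse we use a Peierls argument. Fix $\varepsilon\in(0,1)$, and $\theta>0$ with $2\cdot3^d\theta^\varepsilon<1$. Let $T$ be large, $w=\lceil\varepsilon T\rceil$ and $S=T+w$. Divide $\Lambda_N$ into a grid of boxes with sides between $rS$ and $2rS$. For such a box $Q$, call $(j,Q)$ \emph{bad} if
\[
\|M_{jS+w,(j+1)S}\,e_y\|_1>e^{(\alpha+\varepsilon)T}\quad\text{for some $y$ within distance $rw$ of $Q$}.
\]
This event is determined by $X_{jS+w}$ on $O(T^d)$ sites and by the later noise. Its conditional probability, given $X$ up to time $jS$, thus differs from its $\mu_N$-probability by $O(T^d\rho(w))$. By \eqref{upper}, it is at most $\theta$ if $T$, and then $N$, is large.

Consider sequences $Q_0,\dots,Q_{n-1}$ in which consecutive boxes are equal or adjacent. There are at most $3^{dn}$ of them starting from a given box. For each one, the probability that at least $\varepsilon n$ of the $(j,Q_j)$ are bad is at most $2^n\theta^{\varepsilon n}$. By the Borel--Cantelli lemma, almost surely no sequence has this property when $n$ is large. Expanding $M_{0,nS}e_y$ according to the boxes visited at the times $jS$, we get
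\[
\|M_{0,nS}e_y\|_1\leq3^{dn}K^{wn}e^{(\alpha+\varepsilon)Tn}(Ke^{-\alpha})^{\varepsilon Tn}.
\]
Hence $S\lambda_1(N)\leq d\log3+w\log K+(\alpha+\varepsilon)T+\varepsilon T(\log K-\alpha)$. Let $N\to\infty$, $T\to\infty$ and $\varepsilon\to0$, in this order.
\end{proof}

\section{Positive entropy of noisy CML}\label{s5}

Entropy per site has to be detected at a resolution that does not depend on the volume. For this reason we work with two true solutions rather than with Pesin's formula. We begin with the upper bound, which is Ruelle's argument \cite{R78} carried out at one site.

\begin{lemma}\label{ruelle}
Let $S_t=\sum_y|(M_{0,t}e_y)(0)|$. Every stationary state $\nu$ satisfies $t\,h(\nu)\leq\E_\nu\log(5+2S_t)$. Consequently $h(\mu)\leq\max\{\alpha,0\}$ for ergodic $\mu$, and $\limsup h(\mu_N)\leq\max\{\alpha,0\}$ if $\mu_N\to\mu$.
\end{lemma}

\begin{proof}
Let $\cP$ consist of intervals of equal length $\delta$, small in terms of $t$. Take two solutions with the same noise and the same cells at time $0$. By uniform continuity of the derivative, they differ at $(t,0)$ by at most $\delta(1+S_t)$, with $S_t$ computed along either one. So, given $\xi$ and the cells at time $0$, the cell of $X_{(t,0)}$ has entropy at most $\E\log(5+2S_t)$. This bounds the relative entropy of $\cP$ for the subgroup $t\Z\times\Lambda$.

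As $\delta\to0$ dyadically, these partitions and $\xi$ generate under that subgroup, whose relative entropy is $t\,h(\nu)$. The consequences follow from \eqref{upper} and $S_t\leq K^t$.
\end{proof}

\begin{lemma}\label{local}
One has $h(\nu,\cP)\geq\limsup_B|B|^{-1}H(\cP_B\mid\xi|_B)$.
\end{lemma}

\begin{proof}
Given a box $B_0$, choose a larger box $B_1$ with $H(\cP_{B_0}\mid\xi|_{B_1})\leq H(\cP_{B_0}\mid\xi)+1$. All but a vanishing proportion of a large box $B$ can be tiled by translates of $B_0$ whose corresponding translates of $B_1$ lie in $B$. So the upper limit is at most $(H(\cP_{B_0}\mid\xi)+1)/|B_0|$. Let $B_0$ grow.
\end{proof}

\begin{proposition}\label{ent}
Let $\mu$ be ergodic with $\alpha>0$. There are a partition $\cP$ into intervals and $h_0>0$ such that $h(\mu,\cP)\geq h_0$. If $\mu_N\to\mu$, then also $h(\mu_N,\cP)\geq h_0$ for all large $N$.
\end{proposition}

\begin{proof}
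We treat both cases together. The field $X$ has law $\mu$, or law $\mu_N$ with $N$ large.

\textbf{Step 1: two solutions with the same noise.}
Let $\xi'$ be a copy of $\xi_0$, independent of $X$. Put $Y_0=F(X_{-1})+\xi'$ and $Y_{t+1}=F(Y_t)+\xi_{t+1}$ for $t\geq0$. Given
\[
\mathcal A=\sigma(X_t,\ t<0;\ \xi_t,\ t\geq1),
\]
the fields $X$ and $Y$ at non-negative times are independent and identically distributed.

Let $\cG_t=\sigma(\xi';X_s,\ s\leq t)$. The vector $V_1=Y_1-X_1=F(Y_0)-F(X_0)$ is $\cG_0$-measurable. Define $V_t$ for $t>1$ by \eqref{lin}, with $q_z=q(X_z,v_z)$ and $v_z$ the point of $[-\delta_0,\delta_0]$ nearest to $V_z$. By induction on time, $V=Y-X$ on any backward cone, cut off at time $1$, on which $|Y-X|\leq\delta_0$.

Choose $W$ with $\gamma=\gamma(W)>0$, and define $A\geq0$ by $e^{\beta A\tau(W)}=C_W$. Fix $\eta>0$ with
\begin{equation}\label{eta}
(1-2\eta)\gamma/2>2\eta(A+1).
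\end{equation}
Let $Z=nW$ and $T=\tau(Z)\geq2$, where $n$ will be large. Take a set $J_0\subset\{1\}\times\Lambda$ of $k$ points at mutual distances greater than $2rT$, and put $J_j=J_0+jZ$. The $m=kl$ points of $\Pi=J_0\cup\dots\cup J_{l-1}$ are called \emph{pins}. The choices of $n$ and $\delta$ below do not depend on $k$ or $l$.

\textbf{Step 2: the difference cannot shrink too much.}
Fix $y$ with $c(y)\neq0$. Condition on $X$, and on $\xi'$ off the sites $x-y$ with $(1,x)\in J_0$. Then $V_1(x)=b_0+a(y)\zeta+c(y)f(\zeta)$, where $b_0$ is fixed and the variables $\zeta=Y_0(x-y)$ are independent with densities at most $\|p\|_\infty$. Lemma \ref{sub} gives $\E\prod_{z\in J_0}|V_z|^{-\beta}\leq C^k$. Hence the event
\[
E_1=\Big\{\sum_{z\in J_0}\log|V_z|<-\eta Tm\Big\}
\]
has probability at most $(Ce^{-\beta\eta T})^m$.

By Lemma \ref{causal}(ii), $V$ is almost surely non-zero on every $J_j$. Put $R_z=|V_{z+Z}|/|V_z|$ for $z\in\Pi$. Apply the same lemma $n$ times on each level, starting from the last level. For every fixed $\Pi'\subset\Pi$ this gives
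\[
\E\prod_{z\in\Pi'}R_z^{-\beta}\leq C_W^{n|\Pi'|}=e^{\beta AT|\Pi'|}.
\]
Therefore the event
\[
E_2=\Big\{\sum_{z\in\Pi'}\log R_z<-AT|\Pi'|-\eta Tm\ \text{ for some }\Pi'\subset\Pi\Big\}
\]
has probability at most $(2e^{-\beta\eta T})^m$.

\textbf{Step 3: a small difference grows at most pins.}
Call a pin $z$ \emph{good} if
\[
|G(z,z+Z)|>e^{3\gamma T/4}\quad\text{and}\quad\Theta_z\leq e^{\beta\gamma T/8}.
\]
For large $n$, the first inequality is violated with $\mu$-probability less than $\eta/4$, by Proposition \ref{shape}. The violation is a closed event, so the same holds under $\mu_N$ for large $N$. The second is violated with probability at most $\eta/4$, by Lemma \ref{dens}. By Markov's inequality, the event $\mathcal T$ that at most $\eta m$ pins are not good has probability at least $1/2$. It depends only on $X$.

Say that a good pin $z$ \emph{fails} if $R_z<e^{\gamma T/2}$, although $|V|\leq\delta$ at all points of time $\tau(z)$ in the backward cone of $z+Z$. We claim that, if $\delta$ is small in terms of $T$,
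\begin{equation}\label{fail}
\PP(\text{all pins of $\Pi'$ fail})\leq(Ce^{-\beta\gamma T/8})^{|\Pi'|}\qquad\text{for every }\Pi'\subset\Pi .
\end{equation}

Condition on $\xi'$ and on $X$ outside $\Pi$. This determines which pins are good, and by Lemma \ref{dens} the $X_z$, $z\in\Pi$, become independent. Fix a good pin $z$, and condition also on the pins of earlier levels. Then $V$ is known at time $\tau(z)$, and we may assume that it satisfies the smallness condition. By the spacing, the only remaining variable on which $V_{z+Z}$ depends is $X_z$. It enters only through the number $\theta=q_zV_z\in[-K\delta,K\delta]$.

Regard $\theta$ as a free parameter in this interval, and write $V_{z+Z}=\Psi(\theta)$. All values of $V$ used to compute $\Psi$ are at most $K^{T+1}\delta$ in modulus. We take this bound below $\delta_0$. After the first step the recursion then reads
\[
V_{t+1}=a*V_t+c*\big(f(X_t+V_t)-f(X_t)\big).
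\]
Hence $\Psi'(\theta)$ is the polynomial $G(z,z+Z)$, evaluated at $f'(X+V)$ in place of $f'(X)$. For small $\delta$ it differs from $G(z,z+Z)$ by at most $1/2$. So $|\Psi'|\geq\frac12e^{3\gamma T/4}$ on the whole interval.

Failure therefore confines $q_z=q(X_z,V_z)$ to a fixed interval of length $4e^{-\gamma T/4}$. By Lemma \ref{sub}, this has conditional probability at most $C\Theta_ze^{-\beta\gamma T/4}\leq Ce^{-\beta\gamma T/8}$. Revealing the pins level by level proves \eqref{fail}.

Thus the event $E_3$ that at least $\eta m$ pins fail has probability at most $2^m(Ce^{-\beta\gamma T/8})^{\eta m}$ for large $T$. We now fix $n$ so large that also
\[
\PP(E_1\cup E_2\cup E_3)\leq\tfrac14e^{-m}\qquad\text{for all }k,l\geq1 .
\]
We then fix $\delta$, and a partition $\cP$ into intervals of length at most $\delta$.

\textbf{Step 4: the entropy bound.}
Let $B=\{1,\dots,lT+1\}\times Q$ be a box containing the backward cones, cut off at time $1$, of all points of $J_0\cup\dots\cup J_l$. Let $\mathcal C$ be the event that $X$ and $Y$ lie in the same cells throughout $B$. On $\mathcal C$ we have $|V|=|Y-X|\leq\delta<1$ on these cones.

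Suppose that $\mathcal C\cap\mathcal T$ occurs and no $E_i$ does. At most $2\eta m$ pins fail or are not good, and every other pin has $R_z\geq e^{\gamma T/2}$. Since $E_2$ does not occur,
\[
\sum_{z\in\Pi}\log R_z\geq\big((1-2\eta)\gamma/2-2\eta A-\eta\big)Tm .
\]
On the other hand, the sum telescopes to $\sum_{J_l}\log|V_z|-\sum_{J_0}\log|V_z|\leq\eta Tm$. This contradicts \eqref{eta}. Hence $\PP(\mathcal C\cap\mathcal T)\leq\frac14e^{-m}$.

Let $\pi$ be the conditional probability, given $\mathcal A$, of the value actually taken by $\cP_B$. By Step 1, $\pi=\PP(\mathcal C\mid X)$, so $\E(\pi1_{\mathcal T})\leq\frac14e^{-m}$. Since $\PP(\mathcal T)\geq1/2$, we get $\PP(\pi\leq e^{-m})\geq1/4$. As $\xi|_B$ is $\mathcal A$-measurable,
\[
H(\cP_B\mid\xi|_B)\geq H(\cP_B\mid\mathcal A)=\E\log(1/\pi)\geq kl/4 .
\]
On a torus, take $Q=\Lambda_N$ and $k=\lfloor N/(2rT+1)\rfloor^d$. On $\Z^d$, take a cube $Q$ of side $l^2$, and let $J_0$ be a grid of spacing $2rT+1$ in the part of $Q$ at distance more than $2rlT$ from the boundary. Let $l\to\infty$. Lemma \ref{local} gives the result with $h_0^{-1}=8T(2rT+1)^d$.
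\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}\label{s6}

It remains to pass from entropy to horseshoes. We follow the two-stage scheme of \cite{HL,HZ}. A shattering lemma gives large finite sets on which all patterns occur. The Krylov--Bogolyubov argument of \cite[Section 5]{HZ} then turns them into one infinite set.

\subsection{Space-time full-horseshoes}
We use the following theorem of Mendelson and Vershynin \cite[Theorem 1]{MV}. Give $[0,1]^B$ the normalized $\ell^2$ distance.

\begin{lemma}\label{mv}
There are absolute constants $c_1,C_1>0$ with the following property. Let $0<\varepsilon<1$, and let $\mathcal X\subset[0,1]^B$ contain $n$ points that are $\varepsilon$-separated. Then there are $J\subset B$ with $n\leq(2/\varepsilon)^{C_1|J|}$ and levels $(\varphi_z)_{z\in J}$ such that, for every $J'\subset J$, some $x\in\mathcal X$ has $x_z\leq\varphi_z$ on $J'$ and $x_z\geq\varphi_z+c_1\varepsilon$ on $J\setminus J'$.
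\end{lemma}

\begin{proposition}\label{horse}
Let $\mu$ be a stationary state on $\Z^d$ with $h(\mu,\cP)\geq h_0>0$ for a partition $\cP$ into intervals. Then the lattice has space-time full-horseshoes.
\end{proposition}

\begin{proof}
Identify $I$ affinely with $[0,1]$. Given closed intervals $U_1,U_2$, call $J\subset\Z^{1+d}$ \emph{free} for $\xi$ if property (b) of Theorem \ref{A} holds. The set of pairs (noise, solution) is compact. So $J$ is free as soon as its finite subsets are, and
\[
\mathcal K=\{(\xi,J):J\text{ is free for }\xi\}\subset\Xi^{\Z^{1+d}}\times\{0,1\}^{\Z^{1+d}}
\]
is compact and translation invariant.

\textbf{Step 1: finite free sets.}
For a cube $B$, let $\mathcal X_B(\xi)$ be the set of restrictions to $B$ of solutions with noise $\xi$. Fix a finite $\varepsilon/2$-dense subset of $[0,1]^B$. Let $n_B(\xi)$ be the least number of open $2\varepsilon$-balls, centred in that subset, which cover $\mathcal X_B(\xi)$. A given family of balls covers for an open set of $\xi$, so a minimal cover can be chosen measurably. Note that $\mathcal X_B(\xi)$ contains at least $n_B(\xi)$ points that are $\varepsilon$-separated.

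Let $\hat X$ be the centre of the first ball of the cover that contains $X|_B$. Then $H(\hat X\mid\xi)\leq\E\log n_B$. The inequality $|X_z-\hat X_z|>\sqrt\varepsilon$ holds for at most $4\varepsilon|B|$ points $z$, and each $X_z$ has bounded density. So the expected proportion of $z$ for which $X_z$ and $\hat X_z$ lie in different cells is $O(\sqrt\varepsilon)$. For a small fixed $\varepsilon$, Fano's inequality gives
\[
H(\cP_B\mid\xi)\leq\E\log n_B+h_0|B|/2 .
\]
Thus $\E\log n_B\geq h_0|B|/4$ for large $B$.

Apply Lemma \ref{mv} to $\mathcal X_B(\xi)$, and fix a grid of mesh $c_1\varepsilon/4$. Each gap $(\varphi_z,\varphi_z+c_1\varepsilon)$ contains two consecutive grid points $v<v'$, which define a pair $U_1=[0,v]$, $U_2=[v',1]$. There are finitely many such pairs. By the pigeonhole principle, there are one pair and $b_0>0$ such that
\[
\E|J_B(\xi)|\geq b_0|B|\qquad\text{for arbitrarily large cubes }B,
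\]
where $J_B(\xi)$ is the first, in a fixed order, of the largest free subsets of $B$. This choice is measurable because $\mathcal K$ is closed.

\textbf{Step 2: an infinite free set.}
Average the law of $(\xi,J_B(\xi))$ over the translations that bring a point of $B$ to the origin, and take a weak limit along these cubes. The limit is an invariant probability measure on $\mathcal K$. Its first marginal is the law of the noise, and it gives mass at least $b_0$ to the clopen set $\{0\in J\}$.

The noise is ergodic, so almost every ergodic component has the same first marginal. Choose such a component, carried by $\mathcal K$, for which $\{0\in J\}$ has mass $b\geq b_0$. By the pointwise ergodic theorem for $\Z^{1+d}$, almost every $(\xi,J)$ has $J$ of density $b$. The set of these pairs projects onto an analytic set of noises of full measure.
\end{proof}

\subsection{Conclusion}
In Theorem \ref{A}, the existence of $\alpha$ is Proposition \ref{shape}. The equivalence follows from Lemma \ref{ruelle} and Proposition \ref{ent}, and the horseshoes from Propositions \ref{ent} and \ref{horse}. Theorem \ref{B} consists of Proposition \ref{edge}, Lemma \ref{ruelle} and Proposition \ref{ent}. Theorem \ref{C} follows from Proposition \ref{top} and Theorem \ref{B}, with $\kappa=0$ in part (i). \qed

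\end{document}
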